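\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Abelian Liftings Of Menon Difference Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pott asked whether a non-trivial difference set can be lifted to a relative
difference set without having the parameters of the complement of a Singer
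difference set. We show that this happens in infinitely many abelian groups.
For $u=2^d$ with $d$ odd and sufficiently large, we construct a
$(4u^2,2,2u^2+u,(u^2+u)/2)$ relative difference set in an abelian group of
exponent $4$. It lifts a Menon difference set.
\end{abstract}

\tableofcontents

\section{Introduction}

This section recalls the lifting problem for difference sets and states our
answer to it. We then outline the proof and list some questions that remain.

Let $\Gamma$ be an abelian group of order $mn$ and let $N$ be a subgroup of
order $n\geq 2$. A $k$-element subset $R$ of $\Gamma$ is an $(m,n,k,\lambda)$
{\bf relative difference set} if the differences of distinct elements of $R$
avoid $N$ and represent each element of $\Gamma\setminus N$ exactly $\lambda$
times. In the group ring of $\Gamma$, this reads
\begin{equation}\label{rds}
RR^{(-1)}=k+\lambda(\Gamma-N).
\end{equation}
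The image $D$ of $R$ in $\Gamma/N$ is then an ordinary $(m,k,n\lambda)$
difference set, and $R$ is called a {\bf lifting} of $D$. We call $D$
non-trivial if $1<k<m-1$.

Many liftings of trivial difference sets are known. For non-trivial ones, the
basic construction is due to Bose \cite{Bo} and to Elliott and Butson
\cite{EB}. The elements of trace one in $\F_{q^s}$ over $\F_q$ form a relative
difference set in $\F_{q^s}^*$. It lifts the complement of a Singer difference
set, which has the parameters
\begin{equation}\label{singer}
\Big(\frac{q^s-1}{q-1},\ q^{s-1},\ q^{s-2}(q-1)\Big).
\end{equation}
Liftings with these classical parameters were studied further in
\cite{ADJP}\cite{ADLM}. For other parameters, the published results that we
know of are negative. Arasu, Jungnickel, Ma and Pott \cite{AJMP} excluded split
liftings with $n=2$ in many cases. The searches of Lam \cite{La} and Gordon
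\cite{Go} in cyclic groups produced no new parameters. The following question
comes from Pott's survey \cite{Po} and is recorded as open in \cite{Go}.

\begin{question}[Pott]
Is there a non-trivial difference set which has a lifting and whose parameters
are not of the form (\ref{singer})?
\end{question}

We prove that the answer is yes, with all groups abelian. Write $\Z_n$ for
$\Z/n\Z$.

\begin{theorem}\label{main}
Let $d$ be a sufficiently large odd integer and let $u=2^d$. The group
$\Gamma=\Z_4^{d-4}\times\Z_2^{11}$ contains a relative difference set with
parameters
$$(m,n,k,\lambda)=\Big(4u^2,\ 2,\ 2u^2+u,\ \frac{u^2+u}{2}\Big),$$
where $N$ is the subgroup of order $2$ in the first factor $\Z_4$. It lifts a
Menon difference set with parameters $(4u^2,2u^2+u,u^2+u)$.
\end{theorem}

These parameters are not of the form (\ref{singer}), since $k=u(2u+1)$ is not
a prime power.

There is a standard translation into matrices. Write $N=\{0,z\}$ and choose
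coset representatives $g_1,\dots,g_m$ for $N$. Form the matrix whose $(i,j)$
entry is $1$ if $g_i-g_j\in R$, is $-1$ if $g_i-g_j\in R+z$, and is $0$
otherwise. Then (\ref{rds}) gives

\begin{corollary}
For $u$ as above, there is a balanced weighing matrix of order $4u^2$ and
weight $2u^2+u$. The absolute values of its entries form the incidence matrix
of a Menon design with a regular abelian automorphism group.
\end{corollary}

We now outline the proof. A character that is non-trivial on $N$ must take a
value of absolute value $\sqrt{k}$ on $R$. In the classical case this value is
a Gauss sum. In our case it is a fourth root of unity times
$$(1+i)\big(u\pm i\sqrt{u/2}\,\big).$$
The two terms are produced separately. The term of small $2$-adic valuation
comes from a bent function on a subgroup $H$ of order $u/2$. The highly
divisible term comes from a function that vanishes on $H$. We assemble the
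latter from functions with few frequencies on the cosets of a subgroup $E$, in
the manner of McFarland \cite{Mc} and of Davis and Jedwab \cite{DJ}. A lifting
must also project to a difference set. As a result, we need three compatible
partitions of the character group of $E$ rather than one.

Sections 2 and 3 carry out this reduction. Sections 4 and 5 give explicit
partial solutions of the partition problem. Section 6 shows that there is no
divisibility obstruction to joining them. Section 7 joins them by means of a
theorem of M\"uyesser and Pokrovskiy \cite{MP}, which is the only deep result
that we quote. The strategy of combining an integral solution with a positive
fractional one is familiar from the existence theory of designs, see \cite{Ke}.

\medskip
{\bf Remarks}. The last step is probabilistic, and we give no explicit bound
for $d$. The extension in Theorem \ref{main} does not split, and this is
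forced. In a split extension some real character is non-trivial on $N$, which
would make $k$ a square. Also, the complementary parameters, with
$k=u(2u-1)$, admit no lifting in an abelian group of exponent $4$, because
this number is not a sum of two squares. Our method leaves the following open.

\begin{question}
Are there abelian liftings of Menon difference sets with $u=2^d$ and $d>0$
even, or with $n>2$? Is there a cyclic lifting of a non-trivial difference set
whose parameters are not of the form (\ref{singer})?
\end{question}

\section{A criterion via character sums}

For a function $f$ on a finite abelian group $T$ and a character $\chi$ of
$T$, put $\widehat f(\chi)=\sum_{x\in T}f(x)\overline{\chi(x)}$. The following
is an instance of the usual character criterion, see Turyn \cite{Tu}.

\begin{lemma}\label{crit}
Let $T$ be an abelian group of order $2u^2$, and let $F$ be a function on $T$
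with values in $\{0,\pm1,\pm i,\pm1\pm i\}$. Put
$$p=|F|^2-1,\qquad q=\re(F^2).$$
Assume that $\widehat p(1)=u$ and that, for every character $\chi$,
$$|\widehat F(\chi)|^2=2u^2+u,\qquad |\widehat p(\chi)|=|\widehat q(\chi)|=u.$$
Then $\Gamma=\Z_4\times T$ contains a $(4u^2,2,2u^2+u,(u^2+u)/2)$ relative
difference set with $N=2\Z_4\times 0$.
\end{lemma}

{\bf Proof}. Let $R$ be the set of $(z,x)\in\Gamma$ with
$\re(i^{-z}F(x))=1$. For fixed $x$, the sums of $1$, $i^z$ and $(-1)^z$ over
the elements $(z,x)\in R$ are $1+p(x)$, $F(x)$ and $q(x)$. Let $k=2u^2+u$ and
$\lambda=(u^2+u)/2$. It follows that $|R|=k$. For a non-trivial character
$\psi$ of $\Gamma$, it follows that $|\psi(R)|^2=u^2=k-2\lambda$ if $\psi$ is
trivial on $N$, and $|\psi(R)|^2=k$ otherwise. Since
$k^2=k+\lambda(8u^2-2)$, the two sides of (\ref{rds}) agree under every
character. \qed

Let $\mu_4=\{\pm1,\pm i\}$. If $G$ and $G'$ take values in $\mu_4$, then
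$F=(1+i)(G+G')/2$ takes values in the set allowed in the lemma. As $G^2$ and
$G'^2$ are real, we have in this case
\begin{equation}\label{pq}
p=\re(G\overline{G'}),\qquad q=\re(iGG').
\end{equation}

\section{Tilings of the character group}

Let $r\geq 12$ be even and let $u=2^{r+9}$. Put
$$\Lambda=\Z_4^4\times\Z_2^3,\qquad V=\F_2^r,\qquad X=\Lambda\times V,$$
so that $|\Lambda|=2048$ and $|X|=4u$. Let $\alpha_1,\dots,\alpha_4$ and
$\beta_1,\beta_2,\beta_3$ be the standard generators of $\Lambda$, of orders
$4$ and $2$ respectively. We write $v(a)$ for the $V$-component of $a\in X$,
and we call $\Lambda\times\{v\}$ the {\bf fibre} over $v$. We shall use the
subgroups
$$L=\la\alpha_1,\alpha_2\ra,\qquad M=\la\alpha_1,\alpha_2,\alpha_3\ra,\qquad
W=2M\cong\F_2^3.$$
Put $t(a)=1$ if the $\beta_3$-coordinate of $a$ is $1$ and its
$\alpha_4$-coordinate is $2$ or $3$. Put $t(a)=0$ otherwise. The function $t$
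is constant on the cosets of $M+\la\beta_1,\beta_2\ra+V$.

A {\bf domino} of direction $w$ is a coset of $\la w\ra$ in $X$, where
$0\neq w\in W$.

\begin{definition}
A {\bf piece} consists of two disjoint subsets $S,S'$ of $X$, called its
{\bf blocks}, and a pair $(P,Q)$ of subsets of $X$, called its {\bf tile}, of
one of the following kinds.

(i) A {\bf link} $(a,b,w)$ of direction $w$. Its blocks are dominoes
$a+\la w\ra$ and $b+\la w\ra$ with $2(a-b)\notin\la w\ra$, and
$$P=\{\pm(a-b)\}+\la w\ra,\qquad Q=\{\pm(a+b)\}+\la w\ra.$$

(ii) A {\bf cross}. Its blocks are $S=a+U$ and $S'=b+U'$, where $2a=2b$, and
$U,U'$ are subgroups of order $4$ of $M+\la\beta_1,\beta_2\ra$ with
$U\cap U'=0$. A $P$-cross has the tile $(S-S',\emptyset)$, and a $Q$-cross has
the tile $(\emptyset,S+S')$. If $v(a)=v(b)$, we require $t(a)=t(b)$ for a
$P$-cross and $t(a)\neq t(b)$ for a $Q$-cross.

(iii) A {\bf special cross}. For some $v\in V$, its blocks are
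$$S=v+2\alpha_3+\la2\alpha_1,\beta_1\ra,\qquad S'=v+\la2\alpha_2,\beta_2\ra.$$
The set $P$ is obtained from $S-S'=2\alpha_3+2L+\la\beta_1,\beta_2\ra$ by
removing $2\alpha_3+2L$ and adding $2L$. The set $Q$ is empty.
\end{definition}

Translating both blocks of a piece by $c$ leaves $P$ unchanged and translates
$Q$ by $2c$. In particular, translation by an element of $V$ gives a piece of
the same kind with the same tile.

\begin{definition}
A {\bf tiling} of a subset $X'\subset X$ is a collection of pieces such that
the blocks partition $X'$, the non-empty sets $P$ partition $X'$, the
non-empty sets $Q$ partition $X'$, and the number of links of each direction
is even.
\end{definition}

\begin{proposition}\label{reduction}
Suppose that $X$ has a tiling with exactly one special cross. Then the
conclusion of Theorem \ref{main} holds for $d=r+9$.
\end{proposition}

{\bf Proof}. Put
$$T=\Z_4^4\times\Z_2^3\times\Z_4^r\times\Z_2^8,\qquad
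E=\Z_4^4\times\Z_2^3\times(2\Z_4)^r\times 0.$$
Then $|T|=2u^2$ and $\Z_4\times T\cong\Z_4^{d-4}\times\Z_2^{11}$. We identify
$X$ with the character group of $E$ by the coordinatewise pairing, writing
$\chi_a$ for the character attached to $a$. The set
$Y=0\times 0\times\{0,1\}^r\times\Z_2^8$ represents the $u/2$ cosets of $E$.
If a character $\chi$ of $T$ restricts to $\chi_a$, then
\begin{equation}\label{phase}
\chi(y)^2=\chi_a(2y)=(-1)^{v(a)\cdot y}\qquad(y\in Y),
\end{equation}
where $v\cdot y\in\{0,1\}$ is the dot product modulo $2$ with the third
component of $y$.

{\it Step 1: assigning cosets to pieces}. The group $X$ has $u/4$ elements
killed by $2$, and the non-empty half of the tile of any cross contains at
least four of them. So there are at most $u/8$ crosses. Assign $y=0$ to the
special cross. To each other cross, assign an unused $y\in Y$ such that
$$t(a)+t(b)+(v(a)+v(b))\cdot y$$
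is even for a $P$-cross and odd for a $Q$-cross. This is possible, since at
least $|Y|/2=u/4$ elements $y$ satisfy the condition. Next, pair up the links
so that paired links have the same direction. Each cross and each pair of
links has $8$ points in its blocks, and $|X|/8=|Y|$. We can therefore assign
the remaining elements of $Y$ bijectively to the pairs of links.

{\it Step 2: the main term}. We define a function $B$ on $T$ through the
functions $B_y(x)=B(y+x)$ on $E$. For fixed $y$, put
$c_a=i^{\,t(a)+v(a)\cdot y}$. This is constant on each block.

Suppose that $y$ is assigned to the links $(a,b,w)$ and $(a',b',w)$. Put
$$B_y=\frac{1+\chi_w}{2}\cdot\frac{c_a\chi_a+c_b\chi_b}{2}
+\frac{1-\chi_w}{2}\cdot\frac{c_{a'}\chi_{a'}+c_{b'}\chi_{b'}}{2}.$$

For a subgroup $U\subset X$ of order $4$, choose $z\in U$ of order $2$ and put
$$\varphi_U=\frac12\sum_{x\in U}\chi_x-\chi_z
=\chi_z\cdot(2\cdot 1_{U^\perp}-1).$$
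This function takes the values $\pm1$. If $y$ is assigned to a non-special
cross, put
$$B_y=\frac{c_a\chi_a\varphi_U+c_b\chi_b\varphi_{U'}}{2}.$$
By Step 1, $c_b/c_a$ is real for a $P$-cross and imaginary for a $Q$-cross.
For the special cross, take $z=2\alpha_1+\beta_1$ in
$U=\la2\alpha_1,\beta_1\ra$ and $z=2\alpha_2+\beta_2$ in
$U'=\la2\alpha_2,\beta_2\ra$, and put
$$B_0=\chi_v\cdot\frac{\chi_{2\alpha_3}\varphi_U-\varphi_{U'}}{2}.$$

In every case, $B_y$ is a combination of the characters $\chi_x$ with $x$ in
the blocks assigned to $y$, and the coefficient of $\chi_x$ is $\pm c_x/4$.
The blocks partition $X$ and $|E|=4u$. By (\ref{phase}), we get
\begin{equation}\label{Bhat}
\widehat B(\chi)=\pm\, i^{\,t(a)}u\qquad\mbox{if }\chi|_E=\chi_a.
\end{equation}

Let $p_y$ and $q_y$ be the functions attached to $(1+i)B_y$ as in Lemma
\ref{crit}. We compute them by (\ref{pq}). A link $(a,b,w)$ contributes
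$$\frac{1\pm\chi_w}{2}\re(c_a\overline{c_b}\chi_{a-b})\ \mbox{ to } p_y,\qquad
\frac{1\pm\chi_w}{2}\re(ic_ac_b\chi_{a+b})\ \mbox{ to } q_y.$$
For a cross, the characters $\chi_{a\pm b}$ are real. So a $P$-cross gives
$p_y=\pm\chi_{a-b}\varphi_U\varphi_{U'}$ and $q_y=0$, while a $Q$-cross gives
$p_y=0$ and $q_y=\pm\chi_{a+b}\varphi_U\varphi_{U'}$. Thus the following holds
for $y\neq0$.

\begin{quote}
$(*)$ The characters occurring in $p_y$ (resp.\ $q_y$) are exactly those in
the sets $P$ (resp.\ $Q$) of the pieces assigned to $y$, and all their
coefficients have absolute value $1/4$.
\end{quote}

{\it Step 3: the small term}. Let $H=W^\perp\subset E$. It has order $u/2$ and
character group $X/W$. Write $X/W=K_1\times K_2$, where $K_1$ is a subspace of
$V$ of dimension $(r+8)/2$. Then $|K_1|=|K_2|=\sqrt{u/2}$, and $t$ depends
only on the $K_2$-component. Write $H=H_1\times H_2$ accordingly and choose a
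bijection $h:H_1\to K_2$. Define the Maiorana--McFarland function
$$A(x_1,x_2)=i^{\,t(h(x_1))+1}\chi_{h(x_1)}(x_2)\in\mu_4$$
on $H$, and extend it by zero to $T$. The characters of $H_1$ are real.
Summing first over $x_2$, we find
\begin{equation}\label{Ahat}
\widehat A(\chi)=\pm\, i^{\,t(a)+1}\sqrt{u/2}\qquad\mbox{if }\chi|_E=\chi_a.
\end{equation}

{\it Step 4: conclusion}. For the special cross, we have
$\varphi_U=\varphi_{U'}=\chi_{2\alpha_3}=1$ on $H$. Hence $B$ vanishes on $H$,
and
$$F=(1+i)(A+B)$$
takes values in the set allowed in Lemma \ref{crit}. By (\ref{Bhat}) and
(\ref{Ahat}), we have $|\widehat F(\chi)|^2=2u^2+u$ for all $\chi$.

Adding $A$ changes the value of $p$ on $H$ from $-1$ to $1$, and does not
change $q$. So the functions $p_0,q_0$ become
$$p_0=-\chi_{2\alpha_3}\varphi_U\varphi_{U'}+\frac14\sum_{w\in W}\chi_w,\qquad
q_0=0.$$
The first term of $p_0$ has the coefficient $-1/4$ at each point of
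$2\alpha_3+2L$. The second term cancels these coefficients and puts the
coefficient $1/4$ at each point of $2L$. Thus $(*)$ now holds for $y=0$ as
well. Since the sets $P$ partition $X$, and so do the sets $Q$, we obtain
$|\widehat p(\chi)|=|\widehat q(\chi)|=u$ for all $\chi$, and
$\widehat p(1)=u$. Lemma \ref{crit} applies. \qed

\section{Tilings of the non-zero fibres}

Let $\ell$ be a two-dimensional subspace of $V$ and put
$\ell^*=\ell\setminus0$. In this section, we tile $\Lambda\times\ell^*$. Put
$$\Xi_0=\la\alpha_3,\alpha_4,\beta_1,\beta_2,\beta_3\ra,\qquad
\Xi=\Xi_0\times\ell,$$
so that $\Lambda\times\ell=L\times\Xi$.

Each row of the following table lists all elements of
$L/\la2\alpha_2\ra=\Z_4\times\Z_2$.
$$\begin{array}{c|cccccccc}
l&00&01&30&31&10&11&21&20\\
l'&00&21&20&01&11&30&10&31\\ \hline
l-l'&00&20&10&30&01&21&11&31\\
l+l'&00&20&10&30&21&01&31&11
\end{array}$$
For $x,x'\in\Xi$ with $2x\neq2x'$, the eight links $(x+l,x'+l',2\alpha_2)$
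given by the columns will be called the {\bf bridge} from $x$ to $x'$. Their
blocks partition $\{x,x'\}+L$, their sets $P$ partition $\{\pm(x-x')\}+L$, and
their sets $Q$ partition $\{\pm(x+x')\}+L$.

\begin{lemma}\label{standard}
The set $\Lambda\times\ell^*$ has a tiling by bridges and by crosses with
$U=\la\alpha_1\ra$, $U'=\la\alpha_2\ra$. The two blocks of each piece lie in
different fibres. The blocks of the crosses cover exactly the points $a$ with
$2a\in2L$, which form a quarter of each fibre.
\end{lemma}

{\bf Proof}. For a coset $s$ of $2\Xi$ in $\Xi$, put $c(s)=2x\in2\Xi$, where
$x\in s$. Identify $2\Xi$ and $\ell$ with $\F_4=\F_2(\omega)$, and identify
$\la\beta_1,\beta_2,\beta_3\ra$ with $\F_8$. Then
$\Xi/2\Xi=\F_4\times\F_8\times\F_4$, with first coordinate $c(s)$ and last
coordinate $v(s)$. Let $I$ be the set of $s$ with $v(s)\neq0$. Let $g$ be
multiplication by $(\omega,\zeta,\omega)$, where $\zeta\in\F_8\setminus\F_2$.
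Both $s\mapsto gs$ and $s\mapsto s+gs$ permute $I$.

For $s\in I$, define $0\neq\kappa(s)\in2\Xi=\F_4$ by $\kappa(s)=\omega c(s)$
if $c(s)\neq0$, and $\kappa(s)=v(s)$ if $c(s)=0$. Then
$\kappa(gs)=\omega\kappa(s)$. Split each $s$ into two cosets of
$\la\kappa(s)\ra$, called its first and second half.

Fix $s\in I$. Let $\{x,x+\kappa\}$ be the first half of $s$, and let
$\{x',x'+\kappa'\}$ be the second half of $gs$. It suffices to find pieces
whose blocks partition the four corresponding cosets of $L$, and whose sets
$P$, as well as whose sets $Q$, partition $(s+gs)+L$.

Suppose that $c(s)\neq0$. Then $\kappa+\kappa'=c(s)$ and
$2(x\pm x')=\omega^2c(s)$, and these two elements generate $2\Xi$. Hence
$$s+gs=\{\pm(x-x')\}+\la\kappa+\kappa'\ra=\{\pm(x+x')\}+\la\kappa+\kappa'\ra.$$
We take the bridges from $x$ to $x'$ and from $x+\kappa$ to $x'+\kappa'$.

Suppose that $c(s)=0$. Then $2x=2x'=0$. Since $\kappa\neq\kappa'$, the four
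sums $\xi+\xi'$ with $\xi\in\{x,x+\kappa\}$ and $\xi'\in\{x',x'+\kappa'\}$ are
the four elements of $s+gs$. For each pair $(\xi,\xi')$ we take one $P$-cross
and one $Q$-cross. Each has as blocks a coset of $\la\alpha_1\ra$ in $\xi+L$
and a coset of $\la\alpha_2\ra$ in $\xi'+L$. Such cosets have representatives
$a,b$ with the same $L$-component, so $2a=2b$. Every $\xi$ and every $\xi'$
takes part in four crosses, so the blocks can be chosen disjoint. The
non-empty half of each tile is $\xi+\xi'+L$.

In both cases $v(gs)\neq v(s)$, and the links come in groups of eight. \qed

We call this the {\bf standard tiling} over $\ell$.

\section{Pieces for the zero fibre}

In this section, we list pieces whose sets $P$ partition $\Lambda$ and whose
sets $Q$ partition $\Lambda$. Their blocks lie in $\Lambda$. Blocks of
different pieces may overlap, as the pieces will later be translated into
different fibres.

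Let $\Omega$ be the group of the $32$ elements of $\Xi_0$ killed by $2$. Put
$$Z_Q=2\alpha_3+\la\beta_1,\beta_2\ra,\qquad
Z_P=(Z_Q\setminus\{2\alpha_3\})\cup\{0\}.$$
For $\sigma\in\Omega$, put $b_\sigma=\beta_3+2\alpha_4$ if the
$\alpha_4$-coordinate of $\sigma$ is $2$, and $b_\sigma=\beta_3+3\alpha_4$ if
it is $0$. Then $t(b_\sigma)=1$ and $t(\sigma-b_\sigma)=0$. The pieces are as
follows.

\begin{enumerate}
\item[(a)] For each of the $48$ pairs $\pm x$ in $\Xi_0\setminus\Omega$, the
bridge from $x$ to $0$.

\item[(b)] For each $\delta\in\Omega\setminus Z_P$, the $P$-cross with blocks
$\delta+b+\la\alpha_1\ra$ and $b+\la\alpha_2\ra$. Here $b\in\{0,\beta_3\}$ has
the same $\beta_3$-coordinate as $\delta$, so $t$ vanishes on both blocks. It
has $P=\delta+L$.

\item[(c)] For each $\sigma\in\Omega\setminus Z_Q$, the $Q$-cross with blocks
$\sigma-b_\sigma+\la\alpha_1\ra$ and $b_\sigma+\la\alpha_2\ra$. It has
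$Q=\sigma+L$.

\item[(d)] The special cross with $v=0$, which has $P=Z_P+2L$. Also, for
$\sigma=2\alpha_3$, the $Q$-cross with blocks
$\sigma-b_\sigma+\la2\alpha_1,\beta_1\ra$ and
$b_\sigma+\la2\alpha_2,\beta_2\ra$, which has $Q=Z_Q+2L$.

\item[(e)] For each $\mu\in\{\alpha_1,\alpha_2,\alpha_1+\alpha_2\}$, fix
$w_\mu\in2L\setminus\la2\mu\ra$ and take the four links
$$(\delta+\mu,\,0,\,w_\mu)\quad(0\neq\delta\in Z_P),\qquad
(\alpha_3+\mu,\,\alpha_3,\,w_\mu).$$
Their sets $P$ partition $Z_P+\mu+2L$, and their sets $Q$ partition
$Z_Q+\mu+2L$.
\end{enumerate}

We call these $384+28+28+2+12=454$ pieces the {\bf exceptional pieces}. We cut
the first block of each exceptional cross into two dominoes of direction
$2\alpha_1$, and the second block into two dominoes of direction $2\alpha_2$.
All directions then lie in $2L$, and no coset of $2L$ meets both blocks of one
exceptional piece. This gives

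\begin{lemma}\label{zero}
The sets $P$ of the exceptional pieces partition $\Lambda$, and so do their
sets $Q$. The number of exceptional links of each direction is even. For each
exceptional piece, the complement in $\Lambda$ of its two blocks can be
partitioned into dominoes.
\end{lemma}

\section{The balance formula}

The blocks of the exceptional pieces have $2048$ points in total, as many as
one fibre. We shall show that they are equivalent to one fibre modulo integral
combinations of ordinary pieces.

Fix a subspace $J\subset V$ of dimension $10$ and put $J^*=J\setminus0$.
Viewing $J$ as a vector space over $\F_4$, we partition $J^*$ into $341$ sets
$\ell^*$. The union of the corresponding standard tilings is a tiling $\cS$ of
$\Lambda\times J^*$. Let $\cG$ be the group of permutations of
$\Lambda\times J$ generated by the translations by $\Lambda$, by
${\rm Aut}(M)$ and by ${\rm GL}(J)$. The last two act trivially on the
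remaining coordinates. The image of $\cS$ under an element of $\cG$ is again a
tiling of $\Lambda\times J^*$. A piece that occurs in one of these images will
be called a {\bf type}. If the blocks of a type lie over $j$ and $j'$, then
$j\neq j'$ and its tile lies over $j+j'$. Nothing in this section depends on
$r$.

\begin{lemma}\label{alllinks}
Every link whose blocks lie over two different elements of $J^*$ is a type.
\end{lemma}

{\bf Proof}. Let $(a,b,w)$ be such a link. Since ${\rm Aut}(M)$ induces all of
${\rm GL}(W)$, we may assume that $w=2\alpha_2$ and $2(a-b)\notin2L$. The piece
of $\cS$ with $a-b\in P$ is then a link. After exchanging its blocks and
changing representatives if necessary, it is $(a',b',w)$ with $a'-b'=a-b$. A
translation by $\Lambda$ and an element of ${\rm GL}(J)$ carry it to
$(a,b,w)$. \qed

In the rest of the paper, a block over $j\in J^*$ means a domino, or a coset
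of a cyclic subgroup of order $4$ of $M$, in the fibre over $j$. A
{\bf block layer} over $j$ is any partition of this fibre into blocks. For a
type $\tau$, let $\partial\tau$ be the formal sum of its two blocks and its
tile.

Let $\cA$ be the abelian group generated by the blocks over $J^*$, the tiles
of the types, and symbols $\rho_w$ for $0\neq w\in W$, subject to the
following relations.

\begin{enumerate}
\item[(R1)] $2\rho_w=0$. Also $\partial\tau+\rho_w=0$ if the type $\tau$ is a
link of direction $w$, and $\partial\tau=0$ if it is a cross.
\item[(R2)] Any two block layers over the same $j$ have the same sum.
\end{enumerate}

By (R2), two partitions of a coset of $W$ into dominoes have the same sum, and
a cyclic block is the sum of the two dominoes it contains. Write $[a,w]$ for
the class of the domino $a+\la w\ra$. By (R1) and Lemma \ref{alllinks}, if two
links $(a,b,w)$ and $(a',b',w')$ as in that lemma have the same tile, then
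\begin{equation}\label{same}
[a,w]+[b,w]+\rho_w=[a',w']+[b',w']+\rho_{w'}.
\end{equation}

\begin{lemma}\label{basic}
(i) We have $[a+2c,w]=[a,w]$ for all $c\in\Lambda$.

(ii) Let $x\in\Lambda\times J$ with $2x\in\la w\ra$. The element
$\gamma(x,w)=[a+x,w]-[a,w]$ is the same for all $a$ for which it is defined,
and $2\gamma(x,w)=0$.

(iii) The element $e(a)=2[a,w]$ is independent of $w$ and depends only on the
parity of the $\alpha_4$-coordinate of $a$. The element $C=2e(a)$ is
independent of $a$.
\end{lemma}

{\bf Proof}. For (i), we may assume that $2c\notin\la w\ra$. Choose $b$ in
another fibre over $J^*$, with the same $\Lambda$-component as $a+c$. The
links $(a,b,w)$ and $(a+2c,b,w)$ have opposite differences and opposite sums.
So they have the same tile, and (\ref{same}) gives (i).

For (ii), put $\gamma_a=[a+x,w]-[a,w]$ for $v(a)\notin\{0,v(x)\}$. Call two
such points $a,b$ adjacent if $v(a)\neq v(b)$ and $2(a-b)\notin\la w\ra$. In
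this case $(a,b,w)$ and $(a+x,b+x,w)$ have the same tile, so
$\gamma_a=-\gamma_b$. Any two points have a common neighbour, since
$|2\Lambda|=16$ and $|J|>4$. Hence $\gamma_a$ is constant and equal to its
negative.

For (iii), a coset of $\la w,w'\ra$ can be cut into two dominoes of either
direction. Together with (i), this gives $2[a,w]=2[a,w']$. By (ii), we have
$e(a+x)=e(a)$ whenever $2x\in W$. So $e$ takes only two values $e_0,e_1$,
according to the parity of the $\alpha_4$-coordinate. By (ii), the blocks of a
$P$-cross of $\cS$ have the sum
$2e_0+\gamma(\alpha_1,2\alpha_1)+\gamma(\alpha_2,2\alpha_2)$. Its translate by
$\alpha_4$ is a type with the same tile, and has the same sum with $e_1$ in
place of $e_0$. By (R1), we get $2e_0=2e_1$. \qed

In particular, every block layer has the sum $256C$. The next relation is the
main point. It is the reason why $W$ has rank three.

\begin{lemma}\label{twist}
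Let $j\in J^*$ and $x,x'\in M$. If $2x,2x',w$ is a basis of $W$, then
$$[j+x',w]+[j+x+x',w]=[j,w]+[j+x,w].$$
\end{lemma}

{\bf Proof}. Fix $0\neq w_0\in W$. For $c\in W$, choose $\tilde c\in M$ with
$2\tilde c=c$. For $0\neq w\in W$, put
$$z(c,w)=[j+\tilde c,w]-[j,w_0].$$
By Lemma \ref{basic}, this is well defined and killed by $2$. All elements of
$\cA$ in the rest of the proof are killed by $2$, so signs can be ignored. We
must show that
\begin{equation}\label{goal}
\sum_{c\in\Pi}z(c,w)=0
\end{equation}
for every two-dimensional subspace $\Pi\subset W$ and every $w\notin\Pi$.

Identify $\Pi$ with $\F_4$ and fix $w'\notin\Pi$. The four dominoes
$\{s,\,w'+\omega s\}$, $s\in\Pi$, partition $W$, and their directions are the
four elements outside $\Pi$. Compare this with a partition into parallel
dominoes, in the coset $j+\tilde c+W$. We obtain
$\sum_{w\notin\Pi}z(c,w)=0$ for every $\Pi$ and $c$. It follows that, for
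$\delta\neq0$,
$$f(c,\delta)=z(c,w)+z(c,w+\delta)$$
does not depend on $w\notin\la\delta\ra$. Indeed, two distinct non-zero cosets
of $\la\delta\ra$ form the complement of a two-dimensional subspace. Put
$f(c,0)=0$. Choosing $w\notin\la\delta,\delta'\ra$, we see that
$f(c,\delta)+f(c,\delta')=f(c,\delta+\delta')$.

Fix $j'\in J^*$ with $j'\neq j$, and put $\eta(w)=\rho_w+\gamma(j+j',w)$. Let
$\delta\neq0$ and $w\notin\la\delta\ra$. Take $a=j+\tilde c$ and
$b=j'+\tilde c+\tilde\delta$. The links $(a,b,w)$ and $(a,b,w+\delta)$ have
the same tile. By (\ref{same}),
$$f(c,\delta)+f(c+\delta,\delta)=\eta(w)+\eta(w+\delta).$$
So both sides depend only on $\delta$. Call their value $\theta(\delta)$.

We compute $\sum_{\delta\neq0}\theta(\delta)$ in two ways. First identify $W$
with $\F_8$ and take $\zeta\in\F_8\setminus\F_2$. Then
$$\sum_{\delta\neq0}\theta(\delta)=\sum_{w\neq0}\theta(w+\zeta w)
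=\sum_{w\neq0}\big(\eta(w)+\eta(\zeta w)\big)=0.$$
Next let $\delta\notin\Pi$ and write $W\setminus\Pi=\{w_1,w_2,w_3,\delta\}$,
so that $w_1+w_2+w_3=\delta$. Consider the complete graph on the four vertices
$\delta,\ \delta+w_1,\ \delta+w_2,\ \delta+w_3$, together with one more edge
from $\delta$ to $0$. The differences along its seven edges are the seven
non-zero elements of $W$. The differences at the vertex $\delta$ add up to
$0$. The other four vertices form $\Pi$, and at each of them the differences
add up to $\delta$. An edge $\{c,c'\}$ satisfies
$\theta(c+c')=f(c,c+c')+f(c',c+c')$. Summing over the edges and using the
additivity of $f$, we conclude that
$$\sum_{c\in\Pi}f(c,\delta)=0\qquad(\delta\notin\Pi).$$

Finally, take $0\neq w''\in\Pi$. By Lemma \ref{basic}(ii), the element
$z(c,w'')+z(c+w'',w'')$ is independent of $c$. Hence
$\sum_{c\in\Pi}z(c,w'')=0$. Adding the previous formula with $\delta=w+w''$
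gives (\ref{goal}). \qed

\begin{proposition}[Balance formula]\label{balance}
Translate each exceptional piece by an arbitrary element of $J^*$. The sum in
$\cA$ of the dominoes of all the translated pieces is $256C$.
\end{proposition}

{\bf Proof}. Each piece has an even number of dominoes of each direction. By
Lemma \ref{basic}(ii), its contribution does not depend on the fibre. We may
therefore use a single $j$, which we drop from the notation.

A bridge fills eight cosets of $2L$, each with two parallel dominoes. It
contributes $4e(x)+4e(0)=4C$. So the pieces (a) contribute $192C$.

A cross contributes $e(a)+e(b)+\gamma+\gamma'$, where $\gamma$ and $\gamma'$
are killed by $2$ and depend only on $U$ and $U'$. Since $2a=2b$, we have
$e(a)+e(b)=C$. Each of the two pairs $(U,U')$ in (b), (c), (d) occurs an even
number of times. So these pieces contribute $58C$.

For the pieces (e), fix $\mu$ and write $[a]$ for $[a,w_\mu]$. By Lemma
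\ref{twist}, we have $[\alpha_3]+[\alpha_3+\mu]=[0]+[\mu]$. Using Lemma
\ref{basic}, the four links contribute
$$4[0]+\sum_{\beta\in\la\beta_1,\beta_2\ra}[\mu+\beta]
=C+2\big(e(\mu)+\gamma(\beta_1,w_\mu)\big)=2C.$$
The total is $(192+58+6)C=256C$. \qed

\section{Completion of the tiling}

A $\pi$-random subset of a finite set contains each element independently
with probability $\pi$. We need the following special case of
\cite[Theorem 1.1]{MP}. The result there allows perturbations of size
$\nu/(\log\nu)^{O(1)}$.

\begin{theorem}[M\"uyesser--Pokrovskiy]\label{mp}
Fix $0<\pi\leq1$. Let $V_0$ be an abelian group of order $\nu$, and let
$R_1,R_2,R_3$ be independent $\pi$-random subsets of $V_0$. With probability
tending to $1$ as $\nu\to\infty$, the following holds. Suppose that
$D_1,D_2,D_3\subset V_0$ have equal size, that
$|D_i\,\triangle\,R_i|\leq\nu^{3/4}$ for each $i$, and that
$\sum D_1+\sum D_2=\sum D_3$. Then there is a bijection $\phi:D_1\to D_2$ such
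that $x\mapsto x+\phi(x)$ is a bijection from $D_1$ to $D_3$.
\end{theorem}

By Proposition \ref{reduction}, Theorem \ref{main} follows from

\begin{proposition}
For all sufficiently large even $r$, the group $X$ has a tiling with exactly
one special cross.
\end{proposition}

{\bf Proof}. Write $V=J\oplus V_0$ and $\nu=|V_0|$. All implied constants
below are independent of $r$.

{\it Step 1: the fixed pieces}. Let $\{j_1,j_2,j_3\}$ be one of the $341$ sets
$\ell^*$ in $J^*$. We begin with three groups of pieces.
\begin{itemize}
\item The dimension of $V_0$ is even, so $V_0\setminus0$ is a disjoint union
of sets $\ell^*$. Take the standard tiling over each of them.
\item Take the standard tiling over $\{0,j_1,j_2,j_3\}$ and translate its
pieces by $j_3$. The blocks now fill the fibres over $0,j_1,j_2$. The tiles
still fill the fibres over $j_1,j_2,j_3$.
\item Translate the $454$ exceptional pieces by distinct elements of
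$J^*\setminus\{j_1,j_2,j_3\}$. Their tiles fill the fibre over $0$.
\end{itemize}
These pieces do not overlap. They include exactly one special cross and an
even number of links of each direction. What remains to be covered lies in the
fibres over $j+v$, with $j\in J^*$ and $v\in V_0$. The fibres with $v\neq0$
are untouched.

{\it Step 2: an integral solution}. By Lemma \ref{zero}, we can partition into
dominoes the part of $\Lambda\times J^*$ not yet covered by blocks. Let
$\cL_0$ be the formal sum of these dominoes and of the tiles of the other
$340$ standard tilings in $\cS$. Thus $\cL_0$ describes exactly what remains
to be covered for $v=0$.

The dominoes fill $1021$ fibres apart from the exceptional pieces. By
Proposition \ref{balance}, their sum in $\cA$ is $1020\cdot256C$. By (R1), the
sum of the tiles is $-1020\cdot256C$. Hence $\cL_0=0$ in $\cA$.

Define a {\bf tile layer} over $j$ to be the set of tiles over $j$ in some
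image of $\cS$ under $\cG$. A {\bf site} is a pair consisting of an element
$j\in J^*$ and one of the words ``block'' and ``tile''. Each layer belongs to
one site. We identify a layer $\cL$ with the formal sum of its members. By the
definition of $\cA$, there are integers $y_\cL$ and $z_\tau$ such that
\begin{equation}\label{integral}
\cL_0+\sum_\cL y_\cL\,\cL=\sum_\tau z_\tau\,\partial\tau
\end{equation}
in the free abelian group on blocks and tiles. Here the $y_\cL$ add up to zero
at each site, and the $z_\tau$ have an even sum over the links of each
direction.

{\it Step 3: a fractional solution}. Apply a uniformly random element of $\cG$
to $\cS$. Let $\pi_\tau>0$ be the probability that the type $\tau$ occurs, and
let $\pi_\cL>0$ be the probability that the tile layer $\cL$ occurs. A block
or tile $S$ occurs with probability $\pi(S)=\sum_{\tau\ni S}\pi_\tau$.

The group $\cG$ is transitive on dominoes and on cyclic blocks. So the numbers
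$\pi(S)$ for blocks are determined by the fact that cyclic blocks cover a
quarter of each fibre. Over a given $j$, consider the uniform distributions on
all block layers, on those made of dominoes, and on those made of cyclic
blocks. Each is invariant under translations by $\Lambda$ and under
${\rm Aut}(M)$. Mix them with rational weights, the first one positive, so
that cyclic blocks cover a quarter of the fibre on average. This gives
rational probabilities $\pi_\cL>0$ for all block layers, under which each
block $S$ occurs with probability $\pi(S)$. Therefore
\begin{equation}\label{fractional}
\sum_\cL\pi_\cL\,\cL=\sum_\tau\pi_\tau\,\partial\tau.
\end{equation}

Let $K$ be twice a common denominator of all these probabilities, and write
$\nu-1=Ks+s_0$ with $0\leq s_0<K$. Let $\epsilon_\cL$ and $\epsilon_\tau$ be
$1$ for the layers and types of $\cS$ itself, and $0$ for the others. Put
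$$n_\cL=Ks\,\pi_\cL+s_0\epsilon_\cL+y_\cL,\qquad
n_\tau=Ks\,\pi_\tau+s_0\epsilon_\tau+z_\tau.$$
These are integers with $n_\cL=\pi_\cL\nu+O(1)$ and $n_\tau=\pi_\tau\nu+O(1)$.
The $n_\cL$ add up to $\nu-1$ at each site, and the $n_\tau$ have an even sum
over the links of each direction. By (\ref{integral}) and (\ref{fractional}),
\begin{equation}\label{counts}
\cL_0+\sum_\cL n_\cL\,\cL=\sum_\tau n_\tau\,\partial\tau.
\end{equation}

{\it Step 4: distributing the layers}. A {\bf labelled layer} is a layer in
which each member $S$ is labelled by a type containing $S$. Independently for
each site and each $v\in V_0$, choose a layer $\cL$ with probability
$\pi_\cL$. Then independently give each member $S$ the label $\tau$ with
probability $\pi_\tau/\pi(S)$. Every labelled layer has positive probability.

For a type $\tau$, let $R_1^\tau,R_2^\tau,R_3^\tau$ be the sets of $v$ at which
the first block, the second block and the tile of $\tau$ occur with the label
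$\tau$. They are $\pi_\tau$-random subsets of $V_0$. They are independent,
because they come from three different sites. The numbers of types and of
labelled layers are bounded. By Theorem \ref{mp} and Chernoff's inequality,
for large $\nu$ we can fix an outcome with the following properties.
\begin{enumerate}
\item[(1)] The conclusion of Theorem \ref{mp} holds for each triple
$R_1^\tau,R_2^\tau,R_3^\tau$.
\item[(2)] The number of occurrences of each labelled layer is within
$\nu^{2/3}$ of its expectation.
\item[(3)] For any two labelled layers at the same site and any
$0\neq x\in V_0$, there are at least $c\nu$ elements $v$ such that the first
occurs at $v$ and the second at $v+x$. Here $c>0$ is a constant.
\end{enumerate}

We now modify this outcome at $O(\nu^{2/3})$ elements $v$. First, put $\cL_0$
at $v=0$, with arbitrary labels, and arrange that each layer $\cL$ occurs at
exactly $n_\cL$ non-zero elements. By (2), this needs $O(\nu^{2/3})$ changes.
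By (\ref{counts}), each block or tile $S$ now occurs exactly
$\sum_{\tau\ni S}n_\tau$ times. It carries the label $\tau$ on
$n_\tau+O(\nu^{2/3})$ of these occasions. Second, change $O(\nu^{2/3})$ labels
so that it carries the label $\tau$ exactly $n_\tau$ times.

Third, we arrange that, for each labelled layer, the non-zero elements at
which it occurs add up to $0$. Fix a reference labelled layer at each site. If
another labelled layer at that site has the sum $x\neq0$, use (3) to find a
pair $v,v+x$ of unmodified non-zero elements carrying this labelled layer and
the reference one. Exchange them. Once all other sums vanish, so does the sum
for the reference layer, because the elements of $V_0$ add up to $0$. This
takes $O(1)$ exchanges and changes no counts.

{\it Step 5: matching}. Let $D_1^\tau,D_2^\tau,D_3^\tau$ be the modified sets
for the type $\tau$. Each has $n_\tau$ elements, has sum zero, and differs
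from the corresponding $R_i^\tau$ in $O(\nu^{2/3})$ elements. By (1), there is
a bijection $\phi:D_1^\tau\to D_2^\tau$ such that $x+\phi(x)$ runs through
$D_3^\tau$.

Let $S,S'$ be the blocks of $\tau$ and let $(P,Q)$ be its tile. For each
$x\in D_1^\tau$, take the piece of the same kind with blocks $S+x$ and
$S'+\phi(x)$. These blocks lie in different fibres, so no condition on $t$
arises. The tile of this piece is $(P+x+\phi(x),\,Q+x+\phi(x))$.

As $\tau$ and $x$ vary, every block and every tile placed at $v$ is used
exactly once, translated by $v$. So the new pieces cover exactly what was left
after Step 1. They include an even number of links of each direction and no
special cross. Together with the pieces of Step 1, they form the required
tiling of $X$. \qed

\end{document}
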